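\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}\newcommand{\BC}{\mathbb C}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\bc}{\mathbf c}\newcommand{\bD}{\mathbf D}\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}\newcommand{\CG}{\mathcal G}\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
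\newcommand{\CP}{\mathcal P}\newcommand{\CS}{\mathcal S}\newcommand{\CX}{\mathcal X}
\newcommand{\fn}{\mathfrak n}\newcommand{\pd}{\partial}\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}\newcommand{\DV}{\operatorname{Div}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\bf Optimal $L_p$-$L_q$ rates for the linearized compressible flow with free surface in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact large-time order of the $L_p$-$L_q$ operator norms for the linearized barotropic Navier-Stokes equations with the free boundary condition in an exterior domain of $\BR^N$, $N\ge2$, without the restriction $q\le 2\le p$. Each decay exponent is the minimum of the whole-space exponent and one explicit number $\beta(q)$. This improves the estimates of Shibata and Zhang, and matching lower bounds hold in every admissible domain. The proof rests on a local energy decay of order $t^{-N/2-1}$ modulo constant velocities and on an asymptotic profile near the boundary.
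\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model}
Let $\Omega\subset\BR^N$, $N\ge2$, be an exterior domain: it is connected, and $\CO=\BR^N\setminus\overline\Omega$ is bounded and non-empty. Let $\Gamma$ be its boundary and $\bn$ the unit normal pointing out of $\Omega$. Small motions of a viscous barotropic gas that fills $\Omega$ and has $\Gamma$ as a free surface obey
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&\pd_t\rho+\gamma_1\dv\bv=0&&\text{in }\Omega\times\BR_+,\\
&\gamma_1\pd_t\bv-\DV\big(\bS(\bv)-\gamma_2\rho\bI\big)=0&&\text{in }\Omega\times\BR_+,\\
&\big(\bS(\bv)-\gamma_2\rho\bI\big)\bn=0&&\text{on }\Gamma\times\BR_+,\\
&(\rho,\bv)|_{t=0}=U_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\rho$ is the perturbation of the density, $\bv$ is the velocity, $\gamma_1,\gamma_2,\mu,\nu$ are positive constants, and
\[
\bS(\bv)=\mu\bD(\bv)+(\nu-\mu)(\dv\bv)\bI,\qquad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top .
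\]
We assume that the bulk viscosity is non-negative:
\begin{equation}\label{eq:bulk}
\nu_b:=\nu-\tfrac{N-2}{N}\mu\ge0 .
\end{equation}
Rescaling $t$ and $\rho$ reduces \eqref{eq:model} to $\gamma_1=\gamma_2=1$ and multiplies $\mu,\nu$ by a common factor. We use this normalization throughout.

For the Cauchy problem, decay estimates go back to Matsumura and Nishida \cite{MN}. Hoff and Zumbrun \cite{HZ} and Kobayashi and Shibata \cite{KS02} showed that the acoustic part of the solution is a diffusion wave, which decays faster than the heat kernel in $L_\infty$ and grows in $L_1$. Frequency-localized estimates of this kind are discussed in \cite{CG}. In exterior domains with the non-slip condition, the passage from local energy decay to $L_p$-$L_q$ estimates was carried out by Iwashita \cite{Iw} for the Stokes system, and in \cite{KS99,Ko,SE} for compressible fluids. In the Stokes case the gradient cannot decay faster than $t^{-N/(2q)}$, as Maremonti and Solonnikov \cite{MS} proved. Shibata and Shimizu \cite{SS} discovered that this limitation disappears for the Stokes system with the free boundary condition, because no net force acts on the boundary; see also \cite{Sh18}.

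The closest work to ours is that of Shibata and Zhang \cite{SZ}; the associated nonlinear problem is treated in \cite{SZ2}. For $N\ge3$, $\Gamma\in C^3$ and $1\le q\le2\le p<\infty$, they bound the $L_p$ norms of $(\rho,\bv)$, $\nabla(\rho,\bv)$ and $\nabla^2\bv$ with the decay exponents
\begin{equation}\label{eq:SZ}
\min\Big\{\frac N2\Big(\frac1q-\frac1p\Big)+\frac j2,\ \frac N{2q}\Big\},\qquad j=0,1,2 .
\end{equation}
To our knowledge these are the best rates available for \eqref{eq:model}. We show that a limitation does persist for the compressible flow, in contrast with \cite{SS}, but that it is not $N/(2q)$ unless $q=2$, and we find its exact value.

\subsection{Main result}
We suppose that
\begin{equation}\label{eq:hyp}
\Gamma\text{ is of class }W^{2-1/r}_r,\qquad N<r<\infty,\qquad \tfrac r{r-1}\le p\le r,\qquad 1\le q\le p .
\end{equation}
If $\Gamma\in C^2$, every $1<p<\infty$ is thus allowed. Put $H^{k,l}_p=H^k_p\times(H^l_p)^N$. Let $\{T(t)\}_{t\ge0}$ be the semigroup of \eqref{eq:model} on $H^{1,0}_p(\Omega)$, and let
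\[
\tn{U_0}_{p,q}=\|U_0\|_{L_q}+\|U_0\|_{H^{1,0}_p}
\]
be the norm of the data used in \cite{SZ}. Define
\begin{gather*}
\theta(p,q)=\min\Big\{\frac1q-\frac12,\ \frac12-\frac1p\Big\},\qquad
\sigma_{\ac}(p,q)=\frac N2\Big(\frac1q-\frac1p\Big)+\frac{N-1}2\,\theta(p,q),\\
\sigma(p,q)=\min\Big\{\frac N2\Big(\frac1q-\frac1p\Big),\ \sigma_{\ac}(p,q)\Big\},\\
\beta(q)=\frac N{2q}+\min\Big\{\frac{N-1}2\Big(\frac1q-\frac12\Big),\ \frac12\Big\}.
\end{gather*}

\begin{thm}[optimal $L_p$-$L_q$ rates]\label{thm:main}
Let $N\ge2$, and assume \eqref{eq:bulk} and \eqref{eq:hyp}. Let the seminorm $\fn$ and the exponent $\alpha(q)$ be given by any line of the table
\[
\begin{array}{c|l|l}
&\fn(\rho,\bv)&\alpha(q)\\ \hline
1&\|\rho\|_{L_p(\Omega)}&\sigma_{\ac}(p,q)\\
2&\|(\rho,\bv)\|_{L_p(\Omega)}&\sigma(p,q)\\
3&\|\nabla(\rho,\bv)\|_{L_p(\Omega)}&\sigma(p,q)+1/2\\
4&\|\nabla^2\bv\|_{L_p(\Omega)}&\sigma(p,q)+1\\
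5&\|(\rho,\bv)\|_{L_\infty(\Omega)}\quad(\text{if }p>N)&\sigma(\infty,q)\\
6&\|(\rho,\nabla\bv)\|_{L_\infty(\Omega)}\quad(\text{if }p>N)&\beta(q)
\end{array}
\]
and set $\CN(t)=\sup\{\fn(T(t)U_0):\tn{U_0}_{p,q}\le1\}$. Then there are $C,t_0\ge1$ such that
\[
C^{-1}t^{-\min\{\alpha(q),\beta(q)\}}\le\CN(t)\le C\,t^{-\min\{\alpha(q),\beta(q)\}} ,
\]
where the upper bound holds for $t\ge1$ and the lower bound for $t\ge t_0$.
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item For $q\le2\le p$, lines 2--4 give \eqref{eq:SZ} with $N/(2q)$ replaced by $\beta(q)$. The gain is strict whenever $q<2$ and $jp>N$. For example, let $N=3$, $q=1$ and $p\ge2$. Then the gradient decays like $t^{-2+3/(2p)}$, and $\nabla^2\bv$ like $t^{-\min\{5/2-3/(2p),\,2\}}$, whereas \eqref{eq:SZ} never exceeds $3/2$. For $q=2$ the theorem shows that \eqref{eq:SZ} is optimal.
\item The dimension $N=2$, the ranges $p<2$ and $q>2$, lines 1, 5 and 6, and the lower bounds are not covered by \cite{SZ}. There is no logarithmic loss in the plane. When an exponent is negative, the operator norm really grows.
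\item The theorem of \cite{SZ} allows the variable coefficients produced by a partial Lagrangian map. Our upper bounds hold for that system too; see Appendix \ref{app:var}.
\item Condition \eqref{eq:bulk} is used only to exclude eigenvalues $\lambda\ne0$ of the generator with $\Re\lambda\ge0$. Our results hold for all $\mu,\nu>0$ for which there is no such eigenvalue, and this is plainly necessary for decay. In the arXiv version of \cite{SZ} only $\mu,\nu>0$ is assumed. Appendix \ref{app:bulk} shows that if \eqref{eq:bulk} fails, then $T(t)$ grows exponentially for some smooth $\Omega$.
\end{enumerate}
\end{Rmk}

Fix $R$ with $\overline\CO\subset B_R$, and put $\Omega_L=\Omega\cap B_L$. Constant velocities $(0,\bc)$ solve the equations and the boundary condition in \eqref{eq:model}. We therefore measure $U=(\rho,\bv)$ locally by
\[
[U]_G=\|(\rho,\nabla\bv)\|_{H^1_p(G)} .
\]
By Poincar\'e's inequality, $[\,\cdot\,]_{\Omega_L}$ is an equivalent norm on $H^{1,2}_p(\Omega_L)$ modulo constant velocities. In this norm we gain a full power of $t$ over the local rate $t^{-N/2-k}$ of \cite[Theorem 1.2]{SZ}.

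\begin{thm}[local energy estimate]\label{thm:local}
Under the hypotheses of Theorem \ref{thm:main}, let $L\ge3R$ and $k\in\{0,1,\dots\}$. If $F\in H^{1,0}_p(\Omega)$ vanishes outside $B_L$, then
\[
\|\pd_t^kT(t)F\|_{H^{1,2}_p(\Omega_L)}+t\,[\pd_t^kT(t)F]_{\Omega_L}\le Ct^{-N/2-k}\|F\|_{H^{1,0}_p(\Omega)}\qquad(t\ge1).
\]
\end{thm}

The third theorem explains the number $\beta(q)$. Near the hole, the flow is the stationary response to the pressure and the strain of the incident flow. The two entries of the minimum in $\beta(q)$ correspond to the pressure of a focusing sound wave and to the strain of a solenoidal heat flow. Let $\CP$ be the finite-dimensional space of fields $P=(a,\bM x)$, where $a\in\BC$ and $\bM$ is a constant trace-free matrix.

\begin{thm}[profile near the boundary]\label{thm:profile}
Under the same hypotheses, there is a linear map $P\mapsto\Phi[P]$ from $\CP$ to the stationary solutions of \eqref{eq:model}, with $\Phi[P]-P\to0$ at infinity, that has the following property. Let $V_0$ be defined on $\BR^N$ with $\tn{V_0}_{p,q}\le1$. Let $(\eta,\bu)$ be the low-frequency part of the solution of the Cauchy problem with datum $V_0$ (see Subsection \ref{ss:whole}), and put
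\[
P(t)=\big(\eta(t,0),\bM(t)x\big),\qquad M_{jk}(t)=\pd_ku_j(t,0)-\tfrac1N\delta_{jk}\dv\bu(t,0).
\]
Then, for $L\ge3R$ and $t\ge2$,
\[
|P(t)|\le Ct^{-\beta(q)},\qquad
\big[T(t)(V_0|_\Omega)-\Phi[P(t)]\big]_{\Omega_L}\le C_Lt^{-\beta(q)-1/2}\log t .
\]
\end{thm}

We follow the local energy approach of \cite{Iw,KS99,SZ}, and the use of the vanishing net force is inspired by \cite{SS}. Near $\lambda=0$ we replace the cut-off parametrix of \cite{SZ} by a classical device of potential theory, namely sources placed inside the hole. The leading singularity of the whole-space resolvent is a constant velocity and has no traction, so it drops out of the equation for these sources.

Section \ref{sec:pre} collects the elliptic facts that we use. Sections \ref{sec:away} and \ref{sec:near} treat the resolvent problem. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

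\subsection*{Notation}
Function spaces are complex, and $m=\mu+\nu$. For $U=(\rho,\bv)$ we write
\[
\bSig(U)=\bS(\bv)-\rho\bI,\qquad \CA U=\big(\dv\bv,-\DV\bSig(U)\big),\qquad \CB U=\bSig(U)\bn|_\Gamma .
\]
Since $p\le r$, $\CB$ is bounded from $H^{1,2}_p(\Omega_R)$ to $Y=W^{1-1/p}_p(\Gamma)^N$. The operator $\CA_\Omega$ is $\CA$ on the domain $\{U\in H^{1,2}_p(\Omega):\CB U=0\}$. We fix $\varphi\in C_0^\infty(B_{2R})$ with $\varphi=1$ near $\overline{B_R}$, and put $\psi=1-\varphi$ and $D=\{R<|x|<2R\}$. For a cut-off function $\zeta$, the commutator $[\CA,\zeta]U$ is supported in $\operatorname{supp}\nabla\zeta$, and
\begin{equation}\label{eq:comm}
[\CA,\zeta]:H^{k,k+1}_p\to H^{k+1,k}_p\quad\text{is bounded for }k=0,1 .
\end{equation}

\section{Preliminary propositions for the local energy decay}\label{sec:pre}
We use the following two known results. They require \eqref{eq:hyp} and $\mu,\nu>0$, but not \eqref{eq:bulk}.

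\begin{prop}[\cite{EBS}]\label{prop:gen}
The operator $-\CA_\Omega$ generates an analytic $C_0$-semigroup $T(t)$ on $H^{1,0}_p(\Omega)$, and its graph norm is equivalent to the norm of $H^{1,2}_p(\Omega)$. For large real $\lambda$, the map
\[
\CM_\lambda=(\lambda+\CA,\CB):H^{1,2}_p(\Omega)\to H^{1,0}_p(\Omega)\times Y
\]
is an isomorphism. Likewise, $-\CA$ with domain $H^{1,2}_p(\BR^N)$ generates an analytic semigroup $T_0(t)$ on $H^{1,0}_p(\BR^N)$.
\end{prop}

\begin{prop}[\cite{GS,EBS,Sh14}]\label{prop:ell}
Let $\Re\lambda\ge0$ and $G=\Omega_L$ with $L\ge R$. For all large real $\omega$, the problem
\[
\lambda\rho+\dv\bv=d,\quad \omega\bv-\DV\bSig(\rho,\bv)=\bff\quad\text{in }G,\qquad \bSig(\rho,\bv)\bn=\bg\quad\text{on }\pd G
\]
defines an isomorphism from $H^{1,2}_p(G)$ onto $H^{1,0}_p(G)\times W^{1-1/p}_p(\pd G)^N$. If $\lambda\ne0$, this holds also for $G=\Omega$.
\end{prop}

For $\lambda\ne0$, elimination of $\rho$ turns Proposition \ref{prop:ell} into the resolvent theorem of \cite{GS,EBS} for the Lam\'e system with $\nu+1/\lambda$ in place of $\nu$; see also \cite[Theorem 4.1 and Remark 4.2]{SZ}. For $\lambda=0$ it is the resolvent theorem of \cite{Sh14} for the Stokes system. The hypothesis of the latter, unique solvability of the weak Dirichlet problem, holds in bounded $C^1$ domains.

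Proposition \ref{prop:gen} and interpolation give, for $0<t\le4$,
\begin{equation}\label{eq:short}
\|T(t)F\|_{H^{1,k}_p}\le Ct^{-k/2}\|F\|_{H^{1,0}_p}\quad(k=0,1,2),
\end{equation}
and the same for $T_0(t)$.

\begin{lem}\label{lem:reg}
Let $\Re\lambda\ge0$, and let $U\in H^{1,2}_p(\Omega_L)$ for every $L$. Then
\begin{equation}\label{eq:apriori}
\|U\|_{H^{1,2}_p(\Omega_{2R})}\le C_\lambda\big(\|(\lambda+\CA)U\|_{H^{1,0}_p(\Omega_{3R})}+\|\CB U\|_Y+\|U\|_{H^{0,1}_p(\Omega_{3R})}\big).
\end{equation}
If $(\lambda+\CA)U=0$ and $\CB U=0$, then $U\in H^{1,2}_2(\Omega_L)$ for every $L$.
\end{lem}
\begin{proof}
Let $\zeta\in C_0^\infty(B_L)$ equal $1$ on $B_{2R}$. Then $\zeta U$ solves the problem of Proposition \ref{prop:ell} with
\[
(d,\bff)=\zeta(\lambda+\CA)U+[\CA,\zeta]U+\big(0,(\omega-\lambda)\zeta\bv\big).
\]
With $L=3R$ and \eqref{eq:comm}, this proves \eqref{eq:apriori}. For the last claim we may assume $p<2$. The data then lie in $H^{2,1}_p(\Omega_L)\subset H^{1,0}_{p_1}(\Omega_L)$, where $1/p_1=\max\{1/2,1/p-1/N\}$. Existence for $p_1$ and uniqueness for $p$ give $\zeta U\in H^{1,2}_{p_1}(\Omega_L)$. Since $L$ and $\zeta$ are arbitrary, finitely many repetitions lead to the exponent $2$.
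\end{proof}

\section{Resolvent problem for $\lambda$ away from zero}\label{sec:away}
Put $E(z)=(z-\Delta)^{-1}$ in $\BR^N$, $z_1=\lambda/\mu$ and $z_2=\lambda^2/(1+m\lambda)$. By the Fourier transform, the solution $(\rho,\bv)=R_0(\lambda)(d,\bff)$ of $(\lambda+\CA)(\rho,\bv)=(d,\bff)$ in $\BR^N$ is
\begin{equation}\label{eq:R0}
\begin{aligned}
\rho&=\frac1{1+m\lambda}\Big(md+\frac\lambda{1+m\lambda}E(z_2)d-\dv E(z_2)\bff\Big),\\
\bv&=-\frac{\nabla E(z_2)d}{1+m\lambda}+\frac1\mu E(z_1)\bff-\frac1\lambda\nabla\dv\big(E(z_1)-E(z_2)\big)\bff .
\end{aligned}
\end{equation}
Let $\Re\lambda\ge0$, $\lambda\ne0$. Then $z_1,z_2\notin(-\infty,0]$, because for $s>0$ the roots of $\lambda^2+ms\lambda+s$ have negative real parts. Since $E(z_1)-E(z_2)=(z_2-z_1)E(z_1)E(z_2)$, the operator $R_0(\lambda)$ is bounded from $H^{1,0}_p(\BR^N)$ to $H^{1,2}_p(\BR^N)$ and is the inverse of $\lambda+\CA$.

\begin{thm}\label{thm:away}
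$\CM_\lambda$ is an isomorphism whenever $\Re\lambda\ge0$ and $\lambda\ne0$.
\end{thm}
\begin{proof}
For $U\in H^{1,2}_p(\Omega)$ we have
\begin{equation}\label{eq:psiU}
\psi U=R_0(\lambda)\big(\psi(\lambda+\CA)U+[\CA,\psi]U\big).
\end{equation}
Together with \eqref{eq:apriori}, this gives
\[
\|U\|_{H^{1,2}_p(\Omega)}\le C_\lambda\big(\|\CM_\lambda U\|+\|U\|_{H^{0,1}_p(\Omega_{3R})}\big).
\]
The last term is compact, so $\CM_\lambda$ is semi-Fredholm. Its index is constant on the connected set $\{\Re\lambda\ge0\}\setminus\{0\}$, and is zero by Proposition \ref{prop:gen}.

Suppose that $\CM_\lambda U=0$. Lemma \ref{lem:reg} and \eqref{eq:psiU} show that $U\in H^{1,2}_2(\Omega)$. Let $\bD^\circ(\bv)$ be the trace-free part of $\bD(\bv)$, so that $\bS(\bv)=\mu\bD^\circ(\bv)+\nu_b(\dv\bv)\bI$. Multiplying the equation by $\overline U$ and taking real parts, we get
\[
\Re\lambda\,\|U\|_{L_2}^2+\frac\mu2\|\bD^\circ(\bv)\|_{L_2}^2+\nu_b\|\dv\bv\|_{L_2}^2=0 .
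\]
By \eqref{eq:bulk}, $\bS(\bv)=0$. Hence $0=\dv\DV\bS(\bv)=m\Delta\dv\bv=-m\lambda\Delta\rho$. The equations now give $\lambda\bv=-\nabla\rho$ and $\lambda^2\rho=\Delta\rho=0$, so $U=0$.
\end{proof}

\section{Resolvent problem for $\lambda$ near zero}\label{sec:near}
For $\lambda\notin(-\infty,0]$, put
\[
h(\lambda)=\lambda^{N/2-1}\quad(N\text{ odd}),\qquad h(\lambda)=\lambda^{N/2-1}\log\lambda\quad(N\text{ even}).
\]
For $L\ge3R$, let $\CX_L$ consist of the elements of $H^{1,0}_p(\BR^N)$ supported in $\overline{B_L}$. Let $\CG$ consist of those which vanish in $\Omega$.

\subsection{Expansion in $\BR^N$}
We need the Bessel expansion of $R_0(\lambda)$ (compare \cite{SE}) in a form that isolates its leading singular term.

\begin{lem}\label{lem:exp}
There are a constant $c_*$ and functions $H_0,H_1$, holomorphic near $0$ with values in the bounded operators $\CX_L\to H^{1,2}_p(B_L)$, such that for small $\lambda>0$
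\begin{equation}\label{eq:exp}
R_0(\lambda)=h(\lambda)\Pi+H\big(\lambda,\lambda h(\lambda)\big),
\end{equation}
where $\Pi(d,\bff)=(0,c_*\int\bff\,dx)$ and $H(\lambda,z)=H_0(\lambda)+zH_1(\lambda)$. The operator $\CS=H_0(0)$ is a convolution, independent of $L$, and $\CA\CS G=G$. If $G=(d,\bff)$ and $\int\bff\,dx=0$, then $(\pi,\bw)=\CS G$ satisfies
\begin{equation}\label{eq:far}
\bw=O(|x|^{1-N}),\qquad |\pi|+|\nabla\bw|=O(|x|^{-N})\qquad(|x|\to\infty).
\end{equation}
\end{lem}
\begin{proof}
The kernel of $E(z)$ is a constant multiple of $(\sqrt z/|x|)^{N/2-1}K_{N/2-1}(\sqrt z|x|)$. The series of the modified Bessel function gives $E(z)=E^a(z)+h(z)E^b(z)$, where the kernels of $E^a(z)$ and $E^b(z)$ are
\[
\sum_{n\ge0}z^ne_n(x),\quad e_n(x)=|x|^{2-N+2n}(a_n+a_n'\log|x|),\qquad\text{and}\qquad\sum_{n\ge0}b_nz^n|x|^{2n}.
\]
The coefficients decay faster than any geometric sequence, and $a_n'=0$ unless $N$ is even and $2n\ge N-2$. Moreover, $e_0$ is a fundamental solution of $-\Delta$, and $\Delta e_1=e_0$.

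We apply the Calder\'on-Zygmund theorem to $e_0,e_1$ and Young's inequality to the other terms. On functions supported in $\overline{B_L}$, the following maps are then entire in $z$, for $k=0,1$:
\[
E^a(z):H^k_p\to H^{k+2}_p(B_L),\qquad z^{-1}\big(E^a(z)-E^a(0)\big),\ E^b(z):L_p\to H^4_p(B_L).
\]
So $E^a$ contributes a holomorphic function of $\lambda$ to \eqref{eq:R0}.

For small $\lambda>0$ and $i=1,2$ we have $h(z_i)=f_i(\lambda)+h(\lambda)g_i(\lambda)$, with scalar functions $f_i,g_i$ holomorphic near $0$. The kernel of $E^b(0)$ is constant, so $\nabla E^b(z)=O(z)$. Hence the coefficients of $h(z_1)$ and $h(z_2)$ in \eqref{eq:R0} are holomorphic. At $\lambda=0$ the second coefficient vanishes, and the first is $(0,\mu^{-1}(b_0-2b_1)\int\bff\,dx)$. This proves \eqref{eq:exp}. It also shows that $\CS G=(\pi,\bw)$ is given, for some constant $c$, by
\begin{equation}\label{eq:S}
\pi=md-\dv(e_0*\bff),\qquad \bw=-\nabla e_0*d+\mu^{-1}(e_0\bI-\nabla^2e_1)*\bff+c\int\bff\,dx .
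\end{equation}
The kernels $\nabla e_0$ and $\nabla^3e_1$ are homogeneous of degree $1-N$, so the mean value theorem gives \eqref{eq:far}. Finally, $\CA\Pi=0$ and $\lambda h(\lambda)\to0$. Letting $\lambda\downarrow0$ in $(\lambda+\CA)R_0(\lambda)G=G$ gives $\CA\CS G=G$.
\end{proof}

\subsection{The stationary problem}
Let $G=(d,\bff)\in\CG$ and $W=\CS G=(\pi,\bw)$. Then $\CA W=0$ in $\Omega$, and the divergence theorem in $\CO$ gives
\begin{equation}\label{eq:force}
\int\bff\,dx=\int_\Gamma\CB W\,dS .
\end{equation}
If this integral vanishes and $W\in H^{1,2}_2(\Omega_L)$ for all $L$, then \eqref{eq:far} allows an integration by parts over $\Omega$:
\begin{equation}\label{eq:energy}
\frac\mu2\|\bD(\bw)\|_{L_2(\Omega)}^2=\int_\Gamma\CB W\cdot\overline\bw\,dS .
\end{equation}
By Lemma \ref{lem:reg}, both conditions hold when $\CB W=0$. In that case $\bw$ is a rigid motion, $\pi$ is constant, and both vanish by \eqref{eq:far}. Thus
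\begin{equation}\label{eq:unique}
G\in\CG,\quad\CB\CS G=0\quad\Longrightarrow\quad\CS G=0\ \text{ in }\Omega .
\end{equation}

\begin{prop}\label{prop:Z}
There is a bounded linear map $Z:Y\to\CG$ with $\CB\CS Z=I$.
\end{prop}
\begin{proof}
Let $\CE$ be a bounded extension operator $H^{1,2}_p(\Omega_R)\to H^{1,2}_p(B_R)$ that preserves constants; it also extends functions from $\Omega$ to $\BR^N$. Write $H^\lambda=H(\lambda,\lambda h(\lambda))$, so that $H^\lambda\to\CS$ in operator norm as $\lambda\downarrow0$. For small $\lambda>0$ and $\bg\in Y$, Theorem \ref{thm:away} lets us define
\[
U=\CM_\lambda^{-1}(0,\bg),\qquad G=Z_\lambda\bg=(\lambda+\CA)\CE U\in\CG .
\]
Then $\CE U=R_0(\lambda)G$ differs from $U'=H^\lambda G$ by the constant velocity $h(\lambda)\Pi G$. Consequently
\[
\CB U'=\bg,\qquad U'=\CE(U'|_\Omega),\qquad \CA U'=G-\lambda H^\lambda G-\lambda h(\lambda)\Pi G .
\]
The second and third identities give $\|G\|_\CG\le C\|U'\|_{H^{1,2}_p(\Omega_R)}+o(1)\|G\|_\CG$ as $\lambda\downarrow0$. We estimate $U'$ by the stationary case of \eqref{eq:apriori}, using $G=0$ in $\Omega$. For small $\lambda$ this yields
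\begin{equation}\label{eq:Gest}
\|G\|_\CG\le C\big(\|\bg\|_Y+\|\CS G\|_{H^{0,1}_p(\Omega_{3R})}\big)
\end{equation}
with $C$ independent of $\lambda$.

We claim that $\|Z_\lambda\|$ stays bounded as $\lambda\downarrow0$. Otherwise there are $\lambda_n\downarrow0$ and $\bg_n\to0$ such that $G_n=Z_{\lambda_n}\bg_n$ has norm one. Along a subsequence, $G_n$ converges weakly to some $G\in\CG$. Since $\CB\CS G_n=\bg_n+o(1)$, we have $\CB\CS G=0$, and so $\CS G=0$ in $\Omega$ by \eqref{eq:unique}. Rellich's theorem gives $\CS G_n\to0$ in $H^{0,1}_p(\Omega_{3R})$, which contradicts \eqref{eq:Gest}.

Since $\CB H^\lambda Z_\lambda=I$, it follows that $\CB\CS Z_\lambda\to I$ in norm. We take $Z=Z_\lambda(\CB\CS Z_\lambda)^{-1}$ for one small $\lambda$.
\end{proof}

Every $P\in\CP$ has constant stress and satisfies $\CA P=0$. We define
\begin{equation}\label{eq:Phi}
\Phi[P]=P-\CS Z\CB P .
\end{equation}
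Then $\CA\Phi[P]=0$ in $\Omega$ and $\CB\Phi[P]=0$. Since $\int_\Gamma\bn\,dS=0$, it follows from \eqref{eq:force} and Lemma \ref{lem:reg} that $W=\Phi[P]-P$ satisfies \eqref{eq:far} and \eqref{eq:energy}. The next lemma is needed for the lower bounds. Its second half is the usual energy argument for the definiteness of a polarization tensor.

\begin{lem}\label{lem:nondeg}
Let $P=(1,0)$, or let $P=(0,\bM x)\in\CP$ with $\bM$ real and $\bM+\bM^\top\ne0$. Write $\Phi[P]=(\rho,\bv)$. Then neither $\nabla^2\bv$ nor $\rho$ vanishes identically in $\Omega$.
\end{lem}
\begin{proof}
If $\nabla^2\bv=0$, then $\nabla\rho=0$, and $\bSig(\Phi[P])$ is constant. By \eqref{eq:far} it equals $\bSig(P)\ne0$. But it annihilates all normals to $\Gamma$, and these span $\BR^N$. This is a contradiction.

For $P=(1,0)$ we have $\rho\to1$ at infinity. Let $P=(0,\bM x)$. We may take $\bM$ symmetric, since $\CB P$ depends only on the symmetric part. Write $(d,\bff)=-Z\CB P$ and $W=\CS(d,\bff)=(\rho,\bw)$. By \eqref{eq:S} and $\int\bff\,dy=0$,
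\[
\rho(x)=c\sum_{j,k}\frac{Nx_jx_k-\delta_{jk}|x|^2}{|x|^{N+2}}\int y_kf_j(y)\,dy+O(|x|^{-N-1}),\qquad c\ne0 .
\]
If $\rho=0$ in $\Omega$, the symmetric part of the matrix $(\int y_kf_j\,dy)$ is a multiple of $\bI$, and hence $\int\bff\cdot\bM y\,dy=0$. On the other hand, $\CB W=-2\mu\bM\bn$ is real, and $\bSig(W):\bM=2\mu\bM:\nabla\bw$. Integrating by parts in $\CO$, whose outer normal is $-\bn$, and using \eqref{eq:energy}, we find
\begin{align*}
\int_\CO\bff\cdot\bM y\,dy&=\int_\CO\bSig(W):\bM\,dy+\int_\Gamma\CB W\cdot\bM y\,dS\\
&=\int_\Gamma\CB W\cdot\bw\,dS+2\mu|\CO|\operatorname{tr}(\bM^2)>0 .
\end{align*}
So $\rho$ does not vanish identically.
\end{proof}

\subsection{Construction of the resolvent}
By Proposition \ref{prop:Z}, $\CB H(\lambda,z)Z$ is invertible on $Y$ for $(\lambda,z)$ near $(0,0)\in\BC^2$. Hence
\[
Q(\lambda,z)=I-Z\big(\CB H(\lambda,z)Z\big)^{-1}\CB H(\lambda,z)
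\]
is a holomorphic family of bounded operators on $\CX_L$.

\begin{thm}\label{thm:near}
For $F\in\CX_L$ and small $\lambda>0$ we have, in $\Omega_L$,
\begin{equation}\label{eq:near}
(\lambda+\CA_\Omega)^{-1}(F|_\Omega)=h(\lambda)\,\Pi Q\big(\lambda,\lambda h(\lambda)\big)F+(HQ)\big(\lambda,\lambda h(\lambda)\big)F .
\end{equation}
As $\lambda\downarrow0$, this tends to $\CS(I-Z\CB\CS)F$ in the seminorm $[\,\cdot\,]_{\Omega_L}$.
\end{thm}
\begin{proof}
Let $U=R_0(\lambda)Q(\lambda,\lambda h(\lambda))F\in H^{1,2}_p(\BR^N)$. Since $QF-F\in\CG$, we have $(\lambda+\CA)U=F$ in $\Omega$. Since $\CB\Pi=0$, we have $\CB U=\CB HQF=0$. Now apply Theorem \ref{thm:away} and \eqref{eq:exp}.
\end{proof}

\section{$L_p$-$L_q$ estimates from above}\label{sec:upper}
\subsection{Local energy decay}\label{ss:local}
We prove Theorem \ref{thm:local}. Extend $F$ to an element of $\CX_L$ with comparable norm, and normalize this norm to one. The right side of \eqref{eq:near} is holomorphic in a slit disc $\{|\lambda|<\lambda_1\}\setminus(-\infty,0]$. For $0<\ep<\lambda_1/2$ put
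\[
\Lambda=\{\lambda\in\BC:\Re\lambda\ge-\ep(1+|\Im\lambda|)\}.
\]
By Theorem \ref{thm:away}, the analyticity of $T(t)$ and compactness, we can choose $\ep$ so small that $(\lambda+\CA_\Omega)^{-1}:H^{1,0}_p\to H^{1,2}_p$ exists and is uniformly bounded on $\Lambda\cap\{|\lambda|\ge\lambda_1/2\}$. By the identity theorem, the two sides of \eqref{eq:near} glue to one $H^{1,2}_p(\Omega_L)$-valued holomorphic function $\widetilde R(\lambda)$ on $\Lambda\setminus[-\ep,0]$.

We deform the contour in the Laplace inversion formula to $\pd\Lambda$ and the two sides of $[-\ep,0]$. A small circle around $0$ contributes nothing in the limit, because $\lambda h(\lambda)\to0$. For $t\ge1$ the integral over $\pd\Lambda$ is $O(e^{-\ep t})$. Thus, in $H^{1,2}_p(\Omega_L)$,
\[
\pd_t^kT(t)F=\frac1{2\pi i}\int_0^\ep(-s)^ke^{-st}\big(\widetilde R(-s-i0)-\widetilde R(-s+i0)\big)\,ds+O(e^{-\ep t}).
\]
At $\lambda=-s$, the jump of $h(\lambda)$ is $O(s^{N/2-1})$ and that of $\lambda h(\lambda)$ is $O(s^{N/2})$. The functions $Q$ and $HQ$ are Lipschitz in $z$. So the second term of \eqref{eq:near} has a jump $O(s^{N/2})$, and contributes $O(t^{-N/2-1-k})$. The first term has a jump $O(s^{N/2-1})$, and contributes a constant velocity of size $O(t^{-N/2-k})$. This proves the theorem. \qed

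\subsection{The problem in $\BR^N$}\label{ss:whole}
The estimates in this subsection are of known type \cite{HZ,KS02,CG}. We give a proof because we need them without loss for all exponents, and also in pointwise form.

For $0<|\xi|\le1/m$, the symbol of $T_0(t)$ is
\[
\sum_\pm e^{t\lambda_\pm}\bP_\pm(\xi)+e^{-\mu t|\xi|^2}\begin{pmatrix}0&0\\0&\bP(\xi)\end{pmatrix},\qquad
\lambda_\pm=-\frac m2|\xi|^2\pm i|\xi|\sqrt{1-\frac{m^2}4|\xi|^2}.
\]
Here $\bP(\xi)=\bI-\xi\xi^\top/|\xi|^2$, and $\bP_\pm$ are the spectral projections onto the eigenvectors $\mathbf r_\pm(\xi)=(1,i\lambda_\pm\xi/|\xi|^2)$. The entries of $\bP_\pm$ and $\mathbf r_\pm$ are smooth functions of $(|\xi|,\xi/|\xi|)\in[0,1/m]\times S^{N-1}$.

Fix $\vartheta\in C_0^\infty(B_{1/m})$ with $\vartheta=1$ near $0$. Multiplying the two parts of the symbol by $\vartheta$ defines the acoustic part $T_{\ac}(t)$ and the heat part $T_{\rm h}(t)$. Their sum is the \emph{low-frequency part} of $T_0(t)$. The rest is denoted by $T_\infty(t)$.

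We recall the standard bound for the half-wave kernel. Suppose that $a$ is supported in $\{\delta/2\le|\xi|\le2\delta\}$ and $|\nabla^ka|\le C_k\delta^{-k}$ for all $k$. Then $K=\mathcal F^{-1}[e^{\pm it|\xi|}a]$ satisfies, for $t\ge0$ and every $n$,
\begin{equation}\label{eq:kernel}
|K(x)|\le C_n\delta^N(1+\delta t)^{-(N-1)/2}\big(1+\delta\big||x|-t\big|\big)^{-n}.
\end{equation}
Indeed, by scaling let $\delta=1$. If $t\le1$ or $||x|-t|\ge t/2$, integrate by parts in $\xi$. Otherwise, stationary phase \cite[Chapter 1]{So} writes the integral over the sphere $|\xi|=s$ as a sum of two terms $e^{\pm is|x|}b_\pm(s,x)$ with $|\pd_s^kb_\pm|\le C_k|x|^{-(N-1)/2}$, and we integrate by parts in $s$. From \eqref{eq:kernel},
\begin{equation}\label{eq:kernelL}
\|K\|_{L_s}\le C\delta^{N(1-1/s)}(1+\delta t)^{(N-1)(1/s-1/2)}\qquad(1\le s\le\infty).
\end{equation}

\begin{lem}\label{lem:whole}
Let $1\le q\le\ell\le\infty$ with $q<\infty$ and $\ell>1$. For $t\ge1$ and integers $j,k\ge0$,
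\begin{align*}
\|\pd_t^k\nabla^jT_{\ac}(t)F\|_{L_\ell}&\le Ct^{-\sigma_{\ac}(\ell,q)-(j+k)/2}\|F\|_{L_q},\\
\|\pd_t^k\nabla^jT_{\rm h}(t)F\|_{L_\ell}&\le Ct^{-\frac N2(\frac1q-\frac1\ell)-(j+k)/2}\|F\|_{L_q},\\
\|T_\infty(t)F\|_{H^{1,2}_p}&\le Ce^{-ct}\|F\|_{H^{1,0}_p}.
\end{align*}
\end{lem}
\begin{proof}
The function $\lambda_\pm\mp i|\xi|$ is $|\xi|^2$ times a smooth function of $|\xi|$, and has real part $-m|\xi|^2/2$. So the piece of $\pd_t^k\nabla^jT_{\ac}(t)$ at a dyadic frequency $\delta$ is $\delta^{j+k}e^{-ct\delta^2}$ times a sum of two convolutions of the type \eqref{eq:kernel}, uniformly in $t$ and $\delta$.

Put $\theta=\theta(\ell,q)$. The norm of such a convolution from $L_q$ to $L_\ell$ is at most $C\delta^{N(1/q-1/\ell)}(1+\delta t)^{-(N-1)\theta}$. This follows from \eqref{eq:kernelL} at the points $(1/q,1/\ell)=(0,0),(1,1),(1,0)$, and from Plancherel's theorem at $(1/2,1/2)$. The Riesz-Thorin theorem gives the general case, since $\theta$ is affine on either side of the line $1/q+1/\ell=1$.

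With $\gamma=N(1/q-1/\ell)+j+k$, it remains to sum
\[
\delta^\gamma(1+\delta t)^{-(N-1)\theta}e^{-ct\delta^2}
\]
over dyadic $\delta$. We have $\gamma>(N-1)\theta$, except when $q=\ell=2$ and $j=k=0$; that case follows from Plancherel's theorem. The terms with $\delta\ge1/t$ therefore sum to $O(t^{-(\gamma+(N-1)\theta)/2})$, which is the asserted order. The frequencies $\delta<1/t$ contribute $O(t^{-\gamma})$, which is smaller. This follows by summation if $\gamma>0$, and from Mikhlin's theorem if $\gamma=0$.

The heat part is treated in the same way, without the factor $1+\delta t$; when $\gamma=0$ we apply Mikhlin's theorem to the whole symbol.

Finally, after multiplication by $1-\vartheta(\xi)$, the operator $E(z)$ is holomorphic near $z=0$. Since $(z_2-z_1)/\lambda$ is holomorphic, the same is true of \eqref{eq:R0} near $\lambda=0$, as an operator $H^{1,0}_p\to H^{1,2}_p$. The contour for $T_\infty(t)$ can thus be moved to $\pd\Lambda$, with $\ep$ small, as in Subsection \ref{ss:local}.
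\end{proof}

The density component of $T_{\rm h}(t)F$ is zero, and
\[
\beta(q)=\min\{\sigma_{\ac}(\infty,q),\ \sigma(\infty,q)+1/2\}.
\]
Each seminorm $\fn$ of Theorem \ref{thm:main} is dominated by the $H^{1,2}_p$ norm. Taking $\fn$ over $\BR^N$, we conclude that
\begin{equation}\label{eq:free}
\fn(T_0(t)F)\le Ct^{-\alpha(q)}\tn F_{p,q}\qquad(t\ge1).
\end{equation}
Moreover, the low-frequency part $(\eta,\bu)$ of $T_0(t)F$ satisfies
\begin{equation}\label{eq:incident}
\|\pd_t^k\nabla^j(\eta,\nabla\bu)(t)\|_{L_\infty}\le Ct^{-\beta(q)-(j+k)/2}\|F\|_{L_q}\qquad(t\ge1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:profile}}
We use a cut-off that leaves constant velocities unchanged. Fix $\chi\in C_0^\infty(D)$ with $\int\chi\,dx=1$. For $U=(\rho,\bv)$ defined for $|x|>R$, set on $\BR^N$
\begin{gather*}
\langle U\rangle=\Big(0,\int\chi\bv\,dx\Big),\qquad \CJ U=\psi U+\varphi\langle U\rangle,\\
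\CC U=\CA\CJ U-\CJ\CA U=[\CA,\psi]\big(U-\langle U\rangle\big)-\varphi\langle\CA U\rangle .
\end{gather*}
Then $\CB\CJ U=0$, and $\CC U$ is supported in $B_{2R}$. If $(\pd_t+\CA)U=0$ for $|x|>R$, then $(\pd_t+\CA)\CJ U=\CC U$ in $\BR^N$.

\begin{lem}\label{lem:C}
For $L\ge3R$ we have
\begin{align}
\|\CC U\|_{H^{1,0}_p}&\le C\|(\rho,\nabla\bv)\|_{L_p(D)},\label{eq:C1}\\
\|T_0(\tau)\CC U\|_{H^{1,2}_p}&\le C\tau^{-1/2}[U]_D&&(0<\tau\le1),\label{eq:C2}\\
[T(\tau)\CC U]_{\Omega_L}&\le C\tau^{-1/2}(1+\tau)^{-(N+1)/2}[U]_D&&(\tau>0).\label{eq:C3}
\end{align}
For $P\in\CP$, the following identity holds in $H^{1,2}_p(\Omega_L)$ modulo constant velocities:
\begin{equation}\label{eq:PhiInt}
\Phi[P]=\CJ P-\int_0^\infty T(\tau)\CC P\,d\tau .
\end{equation}
\end{lem}
\begin{proof}
We have $\langle\CA U\rangle=(0,\int\bSig(U)\nabla\chi\,dx)$. So \eqref{eq:C1} follows from \eqref{eq:comm} and Poincar\'e's inequality in $D$. In the same way, the commutator term of $\CC U$ has $H^{1,1}_p$ norm at most $C[U]_D$.

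Take $\zeta\in C_0^\infty(D)$ equal to $1$ on $\operatorname{supp}\nabla\psi$, and let $\tau\le1$. The map $F\mapsto T(\tau)(\zeta F)$ into $H^{1,2}_p(\Omega)$ has norm $O(\tau^{-1})$ on $H^{1,0}_p(\BR^N)$. It has norm $O(1)$ on $H^{1,2}_p(\BR^N)$, because $\zeta F$ then lies in the domain of $\CA_\Omega$. By complex interpolation its norm on $H^{1,1}_p(\BR^N)$ is $O(\tau^{-1/2})$. The remaining term $\varphi\langle\CA U\rangle$ lies in the domain of $\CA_\Omega$. This proves \eqref{eq:C3} for $\tau\le1$, and the same argument proves \eqref{eq:C2}. For $\tau\ge1$, \eqref{eq:C3} follows from Theorem \ref{thm:local}.

By \eqref{eq:C3} and analytic continuation, the Laplace transform of $T(\tau)\CC P$ in the quotient space equals $(\lambda+\CA_\Omega)^{-1}\CC P$ for all $\lambda>0$. Theorem \ref{thm:near} shows that the integral in \eqref{eq:PhiInt} is $\CS(I-Z\CB\CS)\CC P$. Put $W=\CJ P-P\in C_0^\infty(B_{2R})$. Then $\CC P=\CA W$, $\CB W=-\CB P$ and $\Pi\CA W=0$. Letting $\lambda\downarrow0$ in $W=R_0(\lambda)(\lambda+\CA)W$ gives $\CS\CA W=W$. So the integral equals $W+\CS Z\CB P$, and \eqref{eq:PhiInt} follows from \eqref{eq:Phi}.
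\end{proof}

Now let $\beta=\beta(q)$, $V(t)=T_0(t)V_0$ and $U(t)=T(t)(V_0|_\Omega)$. By \eqref{eq:incident}, $|P(t)|\le Ct^{-\beta}$. By \eqref{eq:short}, \eqref{eq:incident}, \eqref{eq:C1} and the bound for $T_\infty$,
\[
\|\CC V(s)\|_{H^{1,0}_p}\le Cs^{-1/2}\quad(s\le1),\qquad \|\CC V(s)\|_{H^{1,0}_p}\le Cs^{-\beta}\quad(s\ge1).
\]
Since $\dv\bu=-\pd_t\eta$, the mean value theorem in space and time and \eqref{eq:incident} also give
\begin{equation}\label{eq:taylor}
[V(t-\tau)-P(t)]_{B_L}\le C(1+\tau)t^{-\beta-1/2}\qquad(t\ge2,\ 0\le\tau\le t/2).
\end{equation}

We apply Duhamel's formula to $U-\CJ V$ and subtract \eqref{eq:PhiInt}. Modulo constant velocities,
\begin{align*}
U(t)-\Phi[P(t)]={}&\CJ\big(V(t)-P(t)\big)+T(t)(V_0-\CJ V_0)-\int_0^{t/2}T(t-s)\CC V(s)\,ds\\
&-\int_0^{t/2}T(\tau)\CC\big(V(t-\tau)-P(t)\big)\,d\tau+\int_{t/2}^\infty T(\tau)\CC P(t)\,d\tau .
\end{align*}
The function $V_0-\CJ V_0$ is supported in $B_{2R}$. By Theorem \ref{thm:local}, \eqref{eq:C3} and \eqref{eq:taylor}, the seminorms $[\,\cdot\,]_{\Omega_L}$ of the five terms are bounded, in order, by constants times
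\begin{gather*}
t^{-\beta-1/2},\qquad t^{-N/2-1},\qquad t^{-N/2-1}\Big(1+\int_1^ts^{-\beta}ds\Big),\\
t^{-\beta-1/2}\int_0^t\tau^{-1/2}(1+\tau)^{-(N-1)/2}d\tau,\qquad t^{-N/2-\beta}.
\end{gather*}
Since $N\ge2$ and $\beta\le(N+1)/2$, each of these is $O(t^{-\beta-1/2}\log t)$. \qed

\subsection{The upper bound in Theorem \ref{thm:main}}
Let $\tn{U_0}_{p,q}\le1$, $U(t)=T(t)U_0$ and $\beta=\beta(q)$. By \eqref{eq:short} we may assume $t\ge4$. Since $q\le p$ and $\CO$ is bounded, $U_0$ has an extension to $\BR^N$ with comparable norm. Theorem \ref{thm:profile} and $\CA\Phi[P]=0$ give, for $s\ge2$,
\begin{equation}\label{eq:locU}
[U(s)]_{\Omega_L}\le Cs^{-\beta},\qquad \|\CA U(s)\|_{L_p(\Omega_L)}\le Cs^{-\beta-1/2}\log s .
\end{equation}

\smallskip\noindent{\bf Step 1. Reduction to a convolution.}
The difference $U-\CJ U=\varphi(U-\langle U\rangle)$ is $O(t^{-\beta})$ in $H^{1,2}_p(\Omega)$. It thus suffices to estimate, on $\BR^N$,
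\[
\CJ U(t)=T_0(t)\CJ U_0+\int_0^tT_0(t-s)G(s)\,ds,\qquad G(s)=\CC U(s).
\]
Since $G(s)$ is supported in $B_{2R}$, the norm $\tn{G(s)}_{p,1}$ is $O(s^{-1/2})$ for $s\le2$ and $O(s^{-\beta})$ for $s\ge2$. We use \eqref{eq:free} with $q=1$ for $s\le t-1$, and \eqref{eq:C2} for $s\ge t-1$. As $\alpha(1)\ge\alpha(q)$,
\[
\fn(\CJ U(t))\le C\Big(t^{-\alpha(q)}+t^{-\beta}+\int_2^{t-1}(t-s)^{-\alpha(1)}s^{-\beta}ds\Big).
\]
Put $\kappa=\alpha(1)+\beta-1-\alpha(q)$. Splitting the integral at $t/2$, we bound it by
\[
C\big(t^{-\alpha(1)}+t^{-\beta}+t^{-\alpha(q)-\kappa}\big),
\]
with an additional factor $\log t$ in the last term if $\alpha(1)=1$ or $\beta=1$.

\smallskip\noindent{\bf Step 2. The sign of $\kappa$.}
In line 6 we have $\kappa=\beta(1)-1>0$. In lines 1--5, let $\ell\in\{p,\infty\}$ be the Lebesgue exponent of $\fn$, and $j\in\{0,1,2\}$ its number of derivatives.

Let $q<2$. Then $\alpha(1)-\alpha(q)\ge\frac N2(1-\frac1q)$, and so $\kappa\ge\frac N2-1+\beta-\frac N{2q}>0$.

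Let $q\ge2$, so that $\ell\ge2$. Then
\[
\alpha(q)=\beta-\frac N{2\ell}+\frac j2,\qquad \alpha(1)\ge\frac N2\Big(1-\frac1\ell\Big)+\frac j2,\qquad\text{hence}\quad\kappa\ge\frac N2-1 .
\]
If $\kappa=0$, then $N=2$, $\beta\le1/2$ and $\alpha(1)=1-1/\ell+j/2$.

The upper bound is therefore proved, except in the cases
\begin{equation}\label{eq:exc}
N=2,\qquad q\ge2,\qquad (j,\ell)=(0,\infty)\ \text{ or }\ (1,2).
\end{equation}

\smallskip\noindent{\bf Step 3. Removal of the logarithm.}
In the cases \eqref{eq:exc} we have $\alpha(1)=1$ and $\alpha(q)=\beta\le1/2$. The interval $2\le s\le t/2$ contributes $O(t^{-\beta})$. It remains to show that
\[
\fn\Big(\int_1^{t/2}T_0(\tau)G(t-\tau)\,d\tau\Big)\le Ct^{-\beta}.
\]
This is clear for the part $T_\infty$.

For the heat part, write $G=(d,\bff)$ and $W=\varphi(U-\langle U\rangle)$. In $\Omega$ we have
\[
[\CA,\psi]\big(U-\langle U\rangle\big)=\varphi\CA U-\CA W .
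\]
Since $\CB W=0$, the velocity component of $\CA W$ has integral zero over $\Omega$. By \eqref{eq:locU},
\[
\Big|\int\bff(s)\,dx\Big|\le C\|\CA U(s)\|_{L_p(\Omega_{2R})}\le Cs^{-\beta-1/2}\log s .
\]
Hence $|\widehat\bff(t-\tau,\xi)|\le Ct^{-\beta}(t^{-1/2}\log t+|\xi|)$. By Fourier inversion if $\ell=\infty$, and by Plancherel's theorem if $\ell=2$,
\[
\fn\big(T_{\rm h}(\tau)G(t-\tau)\big)\le Ct^{-\beta}\big(\tau^{-1}t^{-1/2}\log t+\tau^{-3/2}\big).
\]
The integral of the right side over $[1,t/2]$ is $O(t^{-\beta})$.

For the acoustic part with $\ell=\infty$, it suffices to note that $\sigma_{\ac}(\infty,1)=5/4>1$. Let $(j,\ell)=(1,2)$, and let $u_\delta(\tau,x)$ be the piece of $\nabla T_{\ac}(\tau)G(t-\tau)$ at a dyadic frequency $\delta\le C$. Since $G$ is supported in $B_{2R}$, \eqref{eq:kernel} gives
\[
|u_\delta(\tau,x)|\le Ct^{-\beta}\delta^3e^{-c\tau\delta^2}(1+\delta\tau)^{-1/2}\big(1+\delta\big||x|-\tau\big|\big)^{-4}.
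\]
We have $e^{-c\tau\delta^2}\le C\delta^{-3/4}(1+\delta\tau)^{-3/4}$ and $1+\delta|x|\le(1+\delta\tau)(1+\delta||x|-\tau|)$. Therefore
\[
\int_1^{t/2}|u_\delta(\tau,x)|\,d\tau\le Ct^{-\beta}\delta^{5/4}(1+\delta|x|)^{-5/4}.
\]
The right side has $L_2(\BR^2)$ norm $Ct^{-\beta}\delta^{1/4}$, and this is summable over dyadic $\delta\le C$. \qed

\section{$L_p$-$L_q$ estimates from below}\label{sec:lower}
We show that $\CN(t)\ge ct^{-\alpha(q)}$ in lines 1--5, and that $\CN(t)\ge ct^{-\beta(q)}$ in lines 1, 3, 4 and 6. In lines 2 and 5 we have $\alpha(q)\le\beta(q)$, so this will complete the proof of Theorem \ref{thm:main}.

\subsection{Three families of data}
Let $t$ be large and $\delta=t^{-1/2}$. Fix a radial function $b\in C_0^\infty(\{1/2<|\xi|<2\})$ with $b\ge0$ and $b\not\equiv0$. Fix also a real, symmetric, trace-free matrix $\bM_0\ne0$. Define a solenoidal flow, an outgoing wave and a focusing wave by
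\begin{gather*}
\widehat{V^1_0}=b(\xi/\delta)\big(0,-i\bP(\xi)\bM_0\xi/\delta\big),\\
\widehat{V^2_0}=b(\xi/\delta)\mathbf r_+(\xi),\qquad \widehat{V^3_0}=e^{-t\lambda_+}b(\xi/\delta)\mathbf r_+(\xi),
\end{gather*}
and put $V^i(s)=T_0(s)V_0^i$. Write $n(s)=N(1-1/s)$ and $l(s)=(N-1)(1/2-1/s)$.

Since $t\delta^2=1$ and $t\delta=1/\delta$, the bound \eqref{eq:kernelL}, used with or without the oscillating factor, gives for $1\le s\le\infty$
\begin{equation}\label{eq:tests}
\begin{aligned}
\|\nabla^jV\|_{L_s}&\le C\delta^{j+n(s)}&&\text{for }V=V_0^1,\ V^1(t),\ V_0^2,\ V^3(t),\\
\|\nabla^jV\|_{L_s}&\le C\delta^{j+n(s)+l(s)}&&\text{for }V=V^2(t),\ V_0^3 .
\end{aligned}
\end{equation}
By Bernstein's inequality, $\tn{V_0^i}_{p,q}\le C\|V_0^i\|_{L_q}$.

\subsection{Data far from the boundary}
Let $\fn$ be taken from lines 1--5, with $\ell$ and $j$ as before. Let $u$ be the velocity of $V^i(t)$; for $i=2,3$, it may also be the density. Plancherel's theorem gives $\|\nabla^ju\|_{L_2}^2\ge c\delta^{N+2j}$. From $\|\cdot\|_{L_2}^2\le\|\cdot\|_{L_\ell}\|\cdot\|_{L_{\ell'}}$ and \eqref{eq:tests} we obtain
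\[
\frac{\|\nabla^ju\|_{L_\ell(\BR^N)}}{\tn{V_0^i}_{p,q}}\ge c\,\delta^{N(1/q-1/\ell)+j}\times
\begin{cases}1&(i=1),\\ \delta^{(N-1)(1/2-1/\ell)}&(i=2),\\ \delta^{(N-1)(1/q-1/2)}&(i=3).\end{cases}
\]
By the definition of $\alpha(q)$, one of the solutions $V=V^i$ therefore satisfies
\[
\fn(V(t))\ge ct^{-\alpha(q)}\tn{V(0)}_{p,q}
\]
with the norms taken over $\BR^N$.

Keep $t$ fixed and put $V_y(s,x)=V(s,x-y)$. Duhamel's formula gives
\[
T(t)\CJ V_y(0)=\CJ V_y(t)-\int_0^tT(t-s)\CC V_y(s)\,ds .
\]
The functions $V(s)$, $0\le s\le t$, are bounded in the Schwartz class. As $|y|\to\infty$, the integral tends to zero in $H^{1,2}_p(\Omega)$, since $\CC V_y(s)$ tends to zero in the domain of $\CA_\Omega$, uniformly in $s$. The norms of $\CJ V_y(0)$ and $\CJ V_y(t)$ over $\Omega$ tend to those of $V(0)$ and $V(t)$ over $\BR^N$. Hence $\CN(t)\ge ct^{-\alpha(q)}$.

\subsection{Data concentrating at the boundary}
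Let $\beta=\beta(q)$. We apply Theorem \ref{thm:profile} to one of the data above. For large $t$, these solutions coincide with their low-frequency parts.

If $\beta=\frac N{2q}+\frac{N-1}2(\frac1q-\frac12)$, we take $V_0=V_0^3$ and $k=N$. Then $\eta(t,0)=c_0\delta^N$ with $c_0>0$, and $|\bM(t)|\le C\delta^{N+1}$. We put $P_*=(c_0,0)$.

Otherwise $\beta=\frac N{2q}+\frac12$, and we take $V_0=V_0^1$ and $k=N+1$. Then $\eta=0$ and $\bM(t)=\delta^{N+1}\bM_1$, where
\[
\bM_1=(2\pi)^{-N}\int e^{-\mu|\xi|^2}b(\xi)\big(\bP(\xi)\bM_0\xi\big)\xi^\top d\xi .
\]
This matrix is real and trace-free. Its symmetric part is not zero, because
\[
\operatorname{tr}(\bM_0\bM_1)=(2\pi)^{-N}\int e^{-\mu|\xi|^2}b(\xi)|\bP(\xi)\bM_0\xi|^2d\xi>0 .
\]
We put $P_*=(0,\bM_1x)$.

In both cases $P(t)=\delta^k(P_*+O(\delta))$, and $\tn{V_0}_{p,q}\le C\delta^{k-2\beta}$ by \eqref{eq:tests}. Theorem \ref{thm:profile} yields
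\[
\big[T(t)(V_0|_\Omega)-\delta^k\Phi[P_*]\big]_{\Omega_L}\le C_L\delta^{k+1}\log t .
\]
Let $\fn$ be taken from line 1, 3, 4 or 6, and let $\fn_L$ be the same seminorm over $\Omega_L$. Then $\fn_L\le C_L[\,\cdot\,]_{\Omega_L}$. By Lemma \ref{lem:nondeg} we can fix $L$ with $\fn_L(\Phi[P_*])>0$. For large $t$ we get $\fn(T(t)(V_0|_\Omega))\ge c\delta^k$, and hence $\CN(t)\ge c\delta^{2\beta}=ct^{-\beta}$. Theorem \ref{thm:main} is proved. \qed

\appendix
\section{On the hypotheses}
\subsection{Partial Lagrangian coordinates}\label{app:var}
Let $\Omega'$ be a $C^2$ exterior domain. Let $X$ be a $C^1$ diffeomorphism of $\overline{\Omega'}$ onto its image, equal to the identity outside a ball, with $\nabla^2X\in L_r$. By the chain rule, the variable-coefficient system of \cite{SZ} is the pull-back of \eqref{eq:model} in $\Omega=X(\Omega')$ under a map of this kind.

The boundary of $\Omega$ is locally a regular level set of an $H^2_r$ function. By the inverse function theorem and the trace theorem, it is of class $W^{2-1/r}_r$. So Theorem \ref{thm:main} applies in $\Omega$. Composition with $X$ preserves, up to constants, the norm $\tn\cdot_{p,q}$ and all the seminorms except that of line 4. For line 4, the inequality $\|fg\|_{L_p}\le C\|f\|_{L_r}\|g\|_{H^1_p}$ gives, with $L$ large,
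\[
\|\nabla^2(\bv\circ X)\|_{L_p(\Omega')}\le C\big(\|\nabla^2\bv\|_{L_p(\Omega)}+[U]_{\Omega_L}\big).
\]
The last term is $O(t^{-\beta(q)})$ by \eqref{eq:locU}. Thus all upper bounds of Theorem \ref{thm:main} hold for the pulled-back system, and $X$ need not be close to the identity.

\subsection{Negative bulk viscosity}\label{app:bulk}
\begin{prop}
If $0<\nu<(N-2)\mu/N$, there are a smooth exterior domain and $\lambda_*>0$ such that the norm of $T(t)$ on $H^{1,0}_2(\Omega)$ is at least $e^{\lambda_*t}$.
\end{prop}
\begin{proof}
Let $\Omega$ be smooth. For $z>0$, let $A_z$ be the operator $-\DV\bS(\cdot)$ in $L_2(\Omega)^N$, with $z$ in place of $\nu$, defined on the $H^2_2$ fields with zero traction. It is symmetric. By Proposition \ref{prop:ell} it is self-adjoint and bounded below.

Its domain is dense in $H^1_2(\Omega)^N$. Indeed, let $\zeta\in C_0^\infty(\BR)$ satisfy $\zeta(s)=s$ near $0$. Adding $\ep\zeta(\operatorname{dist}(x,\Gamma)/\ep)\mathbf b(x)$ to a smooth field changes it by $O(\sqrt\ep)$ in $H^1_2$. It changes the traction by $-\mu\mathbf b-z(\mathbf b\cdot\bn)\bn$, which can be prescribed. Hence the bottom of the spectrum of $A_z$ is
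\[
\mathfrak e(z)=\inf\Big\{\int_\Omega\Big(\frac\mu2|\bD(\bv)|^2+(z-\mu)|\dv\bv|^2\Big)dx:\ \bv\in H^1_2(\Omega)^N,\ \|\bv\|_{L_2}=1\Big\}.
\]
This function of $z>0$ is finite and concave, and therefore continuous.

Fix $\lambda_0>0$ with $z_0=\nu+1/\lambda_0<(N-2)\mu/N$. Take $\bv\in C_0^\infty(B_2)^N$ with $\bv(x)=x$ in $B_1$. For $z=z_0$ the integrand equals $N(Nz_0-(N-2)\mu)<0$ in $B_1$. Choose a smooth exterior domain $\Omega\supset B_1$ for which $\Omega\cap(B_2\setminus B_1)$ has small measure, that is, a chamber joined to the outside by a thin channel. Then $\mathfrak e(z_0)<0$. Replacing $\Omega$ by $\ep\Omega$ multiplies $\mathfrak e$ by $\ep^{-2}$, so we may assume $\lambda_0+\mathfrak e(z_0)<0$.

The continuous function $\lambda+\mathfrak e(\nu+1/\lambda)$ tends to $+\infty$ with $\lambda$. It therefore vanishes at some $\lambda_*>\lambda_0$, and $\lambda_*+A_{\nu+1/\lambda_*}$ is not invertible. Taking data $(0,\bff)$ and eliminating $\rho=-\lambda_*^{-1}\dv\bv$, we see that $\lambda_*+\CA_\Omega$ is not invertible either. By the spectral inclusion theorem, $e^{\lambda_*t}$ belongs to the spectrum of $T(t)$.
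\end{proof}

\end{document}
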